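\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}

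\title[The $F$-gauge of a height $1$ group scheme]{A direct computation of the prismatic $F$-gauge of a height $1$ group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Mondal and Olsson for the prismatic $F$-gauge of a finite flat group scheme of height one. The proof is a calculation with monomials in a divided power algebra. It uses no theorem of Dieudonn\'e theory and applies over any quasisyntomic base of characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations}
Fix a perfect field $k$ of characteristic $p>0$. A finite flat abelian group scheme $G$ of height $\leq 1$ over a smooth $k$-scheme $X$ has two descriptions by linear algebra.
\begin{enumerate}
\item The first is its Lie algebra $\mc E$, a vector bundle on $X$, together with the map $\rho:F_X^*\mc E\to\mc E$ given by the $p$-th power operation $e\mapsto e^{[p]}$ \cite[Expos\'e VII$_{\mathrm A}$, 7.5]{SGA3}.
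\item The second is the prismatic $F$-gauge $\mc M(G^*)$ of its Cartier dual, defined by Mondal \cite{Mondal} following work of Ansch\"utz--Le Bras \cite{ALB}.
\end{enumerate}
Mondal and Olsson \cite{MO} found a formula for (2) in terms of (1). They related it to the crystalline theory of Berthelot--Breen--Messing \cite{BBM} and to the description of flat cohomology by Bragg--Olsson \cite{BraggOlsson}. In this note we obtain their formula directly from the definition of $\mc M(G^*)$.

\subsection*{Statement of the main result}

\begin{pg}
We follow the notation of \cite[1.1--1.3]{MO}. From now on $X$ is any quasisyntomic $k$-scheme, for instance a smooth one. Its filtered prismatization $X^{\mc N}$ lies over $k^{\mc N}=[\Spf(W(k)[u,t]/(ut-p))/\mathbf G_m]$, with $u$ in degree $1$ and $t$ in degree $-1$. Inverting $t$ or $u$ gives open immersions $j_\dR,j_\HT:X^\Prism\to X^{\mc N}$, whose images are glued together to form $X^\syn$.

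Let $j_t$, $j_u$, $j_0$ be the inclusions of the closed substacks $X_t^{\mc N}$, $X_u^{\mc N}$, $X_0^{\mc N}$ on which $u=0$, $t=0$, $u=t=0$ respectively. Let $i_t$ and $i_u$ be the inclusions of the third in the first two. There are maps $\pi_t:X_t^{\mc N}\to X$ and $\pi_u:X_u^{\mc N}\to X$, recalled in \ref{P:pi}. Both extend the standard map $\pi:X^\Prism_{p=0}\to X$, and $\pi_ti_t=F_X\pi_ui_u$.
\end{pg}

\begin{pg}
A map of vector bundles $\rho:F_X^*\mc E\to\mc E$ thus induces a map $i_t^*\pi_t^*\mc E\to i_u^*\pi_u^*\mc E$, and one forms the complex
\begin{equation}\label{E:cocone}
\mathrm{cocone}\Bigl(j_{t*}\pi_t^*\mc E\oplus j_{u*}\pi_u^*\mc E\xrightarrow{\ \rho-i_u^*\ }j_{0*}i_u^*\pi_u^*\mc E\Bigr)
\end{equation}
on $X^{\mc N}$. Only the first summand survives pullback along $j_\dR$, and only the second survives pullback along $j_\HT$. Both pullbacks are therefore $\pi^*\mc E$, viewed on $X^\Prism$. Gluing them by the identity gives an $F$-gauge $\mc M^\syn_{(\mc E,\rho)}$.
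\end{pg}

For smooth $X$ the following is \cite[Theorem 1.4]{MO}.

\begin{thm}\label{T:main}
Let $G/X$ be a finite locally free abelian group scheme of height $\leq1$, with associated pair $(\mc E,\rho)$. There is an isomorphism of $F$-gauges
\[
\mc M(G^*)\simeq\mc M^\syn_{(\mc E,\rho)},
\]
functorial in $G$.
\end{thm}

\subsection{The method}
Let $D$ be the quasisyntomic sheaf $\mathbf A_{\mathrm{crys}}/p$. For formal reasons, each side of \ref{T:main} consists of a $D$-module $M$ and a sequence of subsheaves of $M\oplus M$. Locally $G^*$ is cut out in $\mathbf G_a^n$ by equations $f_j=x_j^p-\sum_l\rho_{jl}x_l$. We show that the homomorphisms $G^*\to D$ are the expressions $\sum a_jx_j^p$, which identifies the two modules $M$. We then substitute $x_j^p=f_j+\sum_l\rho_{jl}x_l$ and compare coefficients, which identifies the subsheaves.

\subsection{Comparison with earlier work}
The proof in \cite{MO} constructs a map and checks that it is an isomorphism by reducing to a point. It relies on the perfectness of $\mc M(G^*)$ and the structure of such $F$-gauges over a field, drawn from \cite{Mondal,MM}. It also relies on the theorem \cite[4.3.6]{BBM}, which is brought to bear through a comparison of crystalline sites with stacks. None of these is needed here.

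Several ingredients of our argument are not new. Reduction modulo $p$ and the splitting into the branches $u=0$ and $t=0$ are used in \cite[\S3 and 6.5]{MO}. Proposition \ref{P:hom}, which we prove from scratch, is the quasisyntomic counterpart of \cite[4.3.6 and 4.3.8]{BBM}. Explicit calculations in $\mathbf A_{\mathrm{crys}}$ of rings like those in \ref{L:basis} appear in the work of Scholze--Weinstein \cite[\S4]{SW} and Drinfeld \cite[\S2.5]{Drinfeld}. We do not revisit the two applications \cite[Theorems 1.6 and 1.8]{MO}.

\subsection*{Prerequisites}
We use the general facts about $\mathbf A_{\mathrm{crys}}$ and $F$-gauges stated in \ref{P:inputs}, and the equations for $G^*$ stated in \ref{P:H}.

\section{$F$-gauges and semiperfect rings}

\begin{pg}\label{P:D}
Let $\mc C$ be the category of quasiregular semiperfect rings $R$ equipped with a quasisyntomic map $\Spec R\to X$. It is a basis for the quasisyntomic site of $X$ \cite[\S4]{BMS}, and all sheaves below are sheaves on $\mc C$. Put $A(R)=\mathbf A_{\mathrm{crys}}(R)$ and $D(R)=A(R)/p$.

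If $T\to R$ is a divided power thickening of $\mathbf F_p$-algebras, then raising lifts to the $p$-th power defines a ring map $\Phi:R\to T$. If $P\to R$ is a surjection from a perfect ring, with kernel $I$, then $y\mapsto\Phi(y^{1/p})$ is its unique lift to $T$. Hence the divided power envelope of $I$ in $P$ is the initial such thickening, whatever the choice of $P$. Taking $P=R^\flat$ shows that this envelope is $D(R)$. In particular we have a map $\Phi:R\to D(R)$.

For $i\in\mathbf Z$, the Hodge and conjugate filtrations $\Fil^i(R)$ and $\Conj_i(R)$ are the $P$-submodules of $D(R)$ spanned by the products
\[
\gamma_{l_1}(y_1)\cdots\gamma_{l_s}(y_s)\qquad(y_\nu\in I)
\]
whose weight $\sum l_\nu$ is $\geq i$ and $<p(i+1)$ respectively. They do not depend on $P$, because the images of $P$ and $I$ in $D(R)$ do not. By the rules for $\gamma_l(y+y')$ and $\gamma_l(qy)$, it is enough to take the $y_\nu$ in a generating set of $I$. We write $\gr^i=\Fil^i/\Fil^{i+1}$, a module over $\gr^0(R)=R$, and $[a]\in\gr^i$ for the class of $a\in\Fil^i$.
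\end{pg}

\begin{pg}\label{P:inputs}
The following two facts are standard.

(A) \cite[8.12 and 8.14]{BMS}. The ring $A(R)$ is $p$-torsion free and carries a Frobenius lift $\varphi$. Let $N^i=\varphi^{-1}(p^iA)$ be the Nygaard filtration, with $N^i=A$ for $i\leq0$. Let $\can:N^i\to A$ be the inclusion, and let $\varphi_i=p^{-i}\varphi:N^i\to A$. The induced maps $\overline{\can},\overline\varphi_i:N^i(R)\to D(R)$ have images $\Fil^i(R)$ and $\Conj_i(R)$ respectively.

(B) \cite[5.5.10, 5.5.18 and 6.1.7]{Bhatt}, together with the identification $\Prism_R\simeq A(R)$ of \cite[\S3.4]{ALB}. We have $R^\Prism=\Spf A(R)$, and $\pi$ is given by $\Phi$. We have $R^{\mc N}=[\Spf N(R)/\mathbf G_m]$ for the graded ring $N=\bigoplus_iN^i$, with $t=1\in N^{-1}$ and $u=p\in N^1$. The maps $j_\dR$ and $j_\HT$ are given by $\can$ and by the $\varphi_i$. Finally, $F$-gauges satisfy quasisyntomic descent.

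By (B), the sheaves $N^i$ have no higher cohomology on objects of $\mc C$, so $N^i/p$ can be formed objectwise. Also by (B), $F$-gauges on $X$ form a full subcategory of the category of data
\[
(M^\bullet,\ M,\ \can,\ \varphi_\bullet).
\]
Here $M^\bullet$ is a graded $N$-module and $M$ is an $A$-module, both in sheaves of complexes, and $\can,\varphi_i:M^i\to M$ are maps which are semilinear over the maps of the same names on $N$. For an $F$-gauge, $M$ is the common pullback along $j_\dR$ and $j_\HT$. Both objects in \ref{T:main} will be concentrated in degree $0$, so we only have to compare ordinary sheaves of modules.
\end{pg}

\begin{pg}
The kernels of $\overline{\can}$ and $\overline\varphi_i$ on $N^i$ are $pN^{i-1}$ and $N^{i+1}$. So by (A) these maps induce identifications
\begin{equation}\label{E:branches}
N/u=\bigoplus_i\Fil^i,\qquad N/t=\bigoplus_i\Conj_i,\qquad N/(u,t)=\bigoplus_i\gr^i.
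\end{equation}
The elements $u$ and $t$ are nonzerodivisors on $N$, and $t$ is a nonzerodivisor on $N/u$. Hence these are also the derived quotients. The projection $N/t\to N/(u,t)$ is a surjection, the Cartier operator
\[
C:\Conj_i\to\gr^i,\qquad C(\overline\varphi_i(c))=[\overline{\can}(c)].
\]
Since $\varphi$ lifts Frobenius, we have
\begin{equation}\label{E:C}
C(s^pb)=s\,C(b)\qquad(s\in D,\ b\in\Conj_i).
\end{equation}
\end{pg}

\begin{lem}\label{L:square}
The map $(\overline{\can},\overline\varphi_i)$ identifies $N^i/p$ with
\[
\{(a,b)\in\Fil^i\oplus\Conj_i:\ [a]=C(b)\}\subset D\oplus D.
\]
\end{lem}

\begin{proof}
The kernel of this map on $N^i$ is $pA\cap N^{i+1}=pN^i$, and its image lies in the displayed set by the definition of $C$. Given $(a,b)$ in this set, choose $c\in N^i$ with $\overline\varphi_i(c)=b$. Then $a-\overline{\can}(c)$ lies in $\Fil^{i+1}$, so it equals $\overline{\can}(c')$ for some $c'\in N^{i+1}$. The element $c+c'$ maps to $(a,b)$.
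\end{proof}

\begin{pg}[The maps $\pi_t$ and $\pi_u$]\label{P:pi}
The ring stack $\mathbf G_a^{\mc N}$ is a quotient of the Witt ring scheme $W$. The map $\pi_t$ is obtained by transmutation from the composite $W\to F_*W\to F_*\mathbf G_a$ of Frobenius and restriction, and $\pi_u$ from the restriction $W\to\mathbf G_a$ \cite[2.2 and 2.3]{MO}. Where $t$ (resp.\ $u$) is invertible, $\mathbf G_a^{\mc N}$ is $F_*W/p$ (resp.\ $W/p$). So there both maps become the map $\pi$ induced by $W/p\to\mathbf G_a$.

Over $R\in\mc C$, the maps $\pi_t$ and $\pi_u$ are ring maps from $R$ to the degree $0$ parts of $N/u$ and $N/t$. By \eqref{E:branches} these parts are subrings of $D(R)$, and their inclusions are the restrictions to $R^\Prism_{p=0}$. Thus $\pi_t$ and $\pi_u$ are both given by $\Phi$. The relation $\pi_ti_t=F_X\pi_ui_u$ amounts to the formulas $[\Phi(r)a]=r^p[a]$ and $C(\Phi(r)b)=rC(b)$.
\end{pg}

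\begin{pg}[The $F$-gauge $\mc M^\syn_{(\mc E,\rho)}$]\label{P:explicit}
Write $\mc E\otimes_\Phi D$ for the sheaf $R\mapsto\mc E_R\otimes_{R,\Phi}D(R)$, and similarly for the filtrations. By \eqref{E:branches} and \ref{P:pi}, the part of the map in \eqref{E:cocone} of graded degree $i$ is
\begin{align*}
(\mc E\otimes_\Phi\Fil^i)\oplus(\mc E\otimes_\Phi\Conj_i)&\longrightarrow\mc E\otimes\gr^i,\\
(e\otimes a,\ e'\otimes b)&\longmapsto e^{[p]}\otimes[a]-e'\otimes C(b).
\end{align*}
It is surjective because $C$ is. The cocone is therefore its kernel, which we call $M^i_\rho$.

So $\mc M^\syn_{(\mc E,\rho)}$ consists of the module $M=\mc E\otimes_\Phi D$ and the subsheaves $M^i_\rho\subset M\oplus M$. The structure maps $\can$ and $\varphi_i$ are the two projections, and $c\in N^j$ acts by
\begin{equation}\label{E:action}
c\cdot(a,b)=(\overline{\can}(c)\,a,\ \overline\varphi_j(c)\,b).
\end{equation}
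\end{pg}

\section{The Dieudonn\'e module as a sheaf of homomorphisms}

\begin{pg}\label{P:H}
Let $G$ be as in \ref{T:main} and put $H=G^*$. The correspondence between $G$ and $(\mc E,\rho)$ says that the Hopf algebra of $H$ is the restricted enveloping algebra of $\mc E$. That is,
\[
\mc O_H=\mathrm{Sym}(\mc E)/(e^p-e^{[p]}:e\in\mc E),
\]
with the sections of $\mc E$ primitive \cite[Expos\'e VII$_{\mathrm A}$, 7.2--7.5]{SGA3}. In particular $H$ is killed by $p$, and each section $e$ of $\mc E$ is a homomorphism $H\to\mathbf G_a$.

For an abelian sheaf $\mc F$, let $\mc H^q(BH,\mc F)$ be the sheafification of $R\mapsto H^q(BH_R,\mc F)$. The $F$-gauge $\mc M(H)$ is the second direct image of $\mc O$ along $BH^\syn\to X^\syn$. In the terms of \ref{P:inputs}, it is obtained by applying $\mc H^2(BH,-)$ to $(N^\bullet,A,\can,\varphi_\bullet)$. This is the definition used in \cite[\S3]{MO}. The definition in \cite{Mondal}, which also covers mixed characteristic, uses the cohomology of $B^2H$ in degrees $2$ and $3$. The next lemma treats both.
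\end{pg}

\begin{lem}\label{L:bockstein}
For a $p$-torsion free abelian sheaf $\mc F$ we have $\mc H^2(B^2H,\mc F)=0$, and there are isomorphisms, natural in $\mc F$ and $H$,
\[
\mc H^2(BH,\mc F)\simeq\mc H^3(B^2H,\mc F)\simeq\sExt^1(H,\mc F)\simeq\sHom(H,\mc F/p).
\]
\end{lem}

\begin{proof}
The first integral homology sheaves of $BH$ are $\mathbf Z,H,\bigwedge^2H$, and those of $B^2H$ are $\mathbf Z,0,H,0$. Being killed by $p$, the sheaves $H$ and $\bigwedge^2H$ have no nonzero local maps to $\mc F$. The universal coefficient spectral sequence now gives the vanishing and identifies both cohomology sheaves with $\sExt^1(H,\mc F)$. The last isomorphism is the boundary map of $0\to\mc F\xrightarrow{p}\mc F\to\mc F/p\to0$. It is bijective because $\sHom(H,\mc F)=0$ and $p$ kills $\sExt^1(H,\mc F)$.
\end{proof}

\begin{pg}\label{P:MH}
By \ref{L:bockstein} and \ref{L:square}, the $F$-gauge $\mc M(H)$ consists of the module $M=\sHom(H,D)$ and the subsheaves $\sHom(H,N^i/p)\subset M\oplus M$. By naturality in $\mc F$, the structure maps are again the two projections, and $N$ again acts by \eqref{E:action}.

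Define a $D$-linear map
\begin{equation}\label{E:theta}
\theta:\mc E\otimes_\Phi D\to\sHom(H,D),\qquad e\otimes a\mapsto a\cdot(\Phi\circ e).
\end{equation}
It is functorial in $G$. In view of \ref{P:explicit}, Theorem \ref{T:main} will follow once we show that $\theta$ is an isomorphism and that $\theta\oplus\theta$ carries $M^i_\rho$ onto $\sHom(H,N^i/p)$ for all $i$. Both assertions are local.
\end{pg}

\section{The crystalline computation}

Fix $R\in\mc C$ and write $R=P/I$ with $P$ perfect. Put $Q=P[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$. We use multi-index notation, so that $\gamma_m(f)=\prod_j\gamma_{m_j}(f_j)$ and $|m|=\sum_jm_j$.

\begin{lem}\label{L:basis}
Let $d\geq1$, and let $f_1,\dots,f_n\in P[x_1,\dots,x_n]$ be such that each $f_j-x_j^d$ has total degree $<d$. Then $S=Q/(I,f_1,\dots,f_n)$ lies in $\mc C$, and $D(S)$ is a free $D(R)$-module with basis
\[
x^\alpha\gamma_m(f),\qquad\alpha\in(\mathbf Z[1/p]\cap[0,d))^n,\quad m\in\mathbf N^n.
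\]
Moreover, for $w=\sum c_{\alpha,m}x^\alpha\gamma_m(f)\in D(S)$ the following hold.
\begin{enumerate}
\item[(i)] We have $w\in\Fil^i(S)$ if and only if $c_{\alpha,m}\in\Fil^{i-|m|}(R)$ for all $\alpha,m$.
\item[(ii)] If $w\in\Conj_i(S)$, then $c_{\alpha,m}\in\Conj_i(R)$ for all $\alpha,m$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $S$ is semiperfect. It is a filtered colimit of the finite free complete intersections $R[x^{1/p^r}]/(f)$, so it is quasisyntomic over $R$. Hence $S\in\mc C$.

The product $x^\alpha f^m$ equals $x^{\alpha+dm}$ plus terms whose total degree is smaller by at least $1$. These products therefore form a $P$-basis of $Q$. Equivalently, the $x^\alpha$ form a basis of $Q$ over the polynomial ring $P[z_1,\dots,z_n]$, where $z_j$ acts by $f_j$. The divided power envelope of $(I,z_1,\dots,z_n)$ in $P[z]$ is the divided power polynomial ring $D(R)\langle z\rangle$. Envelopes commute with flat base change \cite[3.21]{BO}, so
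\[
D(S)=Q\otimes_{P[z]}D(R)\langle z\rangle.
\]
This gives the basis.

By \ref{P:D}, the filtrations of $D(S)$ are additively generated by elements $\eta\cdot q\gamma_m(f)$, where $q\in Q$ and $\eta$ is a product of divided powers of elements of $I$, say of weight $l$. The condition is $l+|m|\geq i$ for $\Fil^i$ and $l+|m|<p(i+1)$ for $\Conj_i$. So $\eta$ lies in $\Fil^{i-|m|}(R)$ in the first case and in $\Conj_i(R)$ in the second. Since $q\gamma_m(f)$ is a $P$-linear combination of basis elements $x^\alpha\gamma_{m'}(f)$ with $|m'|\geq|m|$, this proves (ii) and the ``only if'' part of (i). The ``if'' part is clear.
\end{proof}

\begin{pg}\label{P:versal}
Suppose from now on that $\mc E_R$ has a basis $e_1,\dots,e_n$. Choose $\rho_{jl}\in P$ with $e_j^{[p]}=\sum_l\rho_{jl}e_l$, and put
\[
f_j=x_j^p-\sum_l\rho_{jl}x_l,\qquad S=Q/(I,f_1,\dots,f_n).
\]
By \ref{P:H}, the $e_j$ identify $H_R$ with the subgroup of $\mathbf G_a^n$ defined by the $f_j$. So we have a point $h=(x_1,\dots,x_n)\in H(S)$.

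Every element of a semiperfect ring has a compatible system of $p$-power roots. Hence every point of $H$ with values in an $R$-algebra $T\in\mc C$ is the image of $h$ under some $R$-algebra map $S\to T$. It follows that a map of sheaves $g:H_R\to\mc F$ is determined by $g(h)$, and that $g$ factors through a subsheaf $\mc F'$ if and only if $g(h)\in\mc F'(S)$.

For $a=\sum e_j\otimes a_j\in\mc E_R\otimes_\Phi D(R)$ we have
\begin{equation}\label{E:value}
\theta(a)(h)=\sum_ja_jx_j^p=\sum_ja_jf_j+\sum_l\Bigl(\sum_j\rho_{jl}a_j\Bigr)x_l
\end{equation}
in $D(S)$. The right side is the expansion in the basis of \ref{L:basis}, with $d=p$.
\end{pg}

\begin{prop}\label{P:hom}
The map $\theta$ is an isomorphism.
\end{prop}

\begin{proof}
Injectivity is clear from \eqref{E:value}, since $a_j$ is the coefficient of $f_j$. For surjectivity, let $g:H_R\to D$ be a homomorphism. We first use that $g$ is additive, and then that $g(0)=0$.

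Lemma \ref{L:basis} applies to $S\otimes_RS$, with two sets of variables $x'$ and $x''$. We use the same primes for the images of an element under the two inclusions of $S$. The $P$-algebra map $Q\to Q\otimes_PQ$ with $x_j\mapsto x_j'+x_j''$ sends $f_j$ to $f_j'+f_j''$. It induces a map $\mu:S\to S\otimes_RS$ which sends $h$ to $h'+h''$. So $g(h)$ is killed by the $D(R)$-linear map
\[
\partial:D(S)\to D(S\otimes_RS),\qquad\partial w=\mu(w)-w'-w''.
\]
By the binomial formulas, $\partial(x^\alpha\gamma_m(f))$ is an $\mathbf F_p$-linear combination of the basis elements $(x^\beta\gamma_\ell(f))'\,(x^{\alpha-\beta}\gamma_{m-\ell}(f))''$. Different pairs $(\alpha,m)$ thus contribute disjoint sets of basis elements. Consequently $g(h)$ involves only basis elements $w$ with $\partial w=0$. The following basis elements are ruled out.
\begin{itemize}
\item The element $1$, since $\partial1=-1$.
\item A product $w_1w_2$ of basis elements $\neq1$ involving disjoint sets of the symbols $x_1,\dots,x_n,f_1,\dots,f_n$. Here $w_1'w_2''$ has coefficient $1$ in $\partial(w_1w_2)$.
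\item The element $\gamma_m(f_j)$ for $m\geq2$. Here $f_j'\gamma_{m-1}(f_j'')$ has coefficient $1$.
\item The element $y^c$, where $y=x_j^{1/p^r}$ and $c>1$ is an integer prime to $p$. Here $y'(y'')^{c-1}$ has coefficient $c$.
\end{itemize}
Only the $f_j$ and the $x_j^{1/p^r}$ with $r\geq0$ remain. Substituting the definition of $f_j$, we can write
\[
g(h)=\sum_ja_jx_j^p+\sum_j\sum_{r\geq0}c_{j,r}\,x_j^{1/p^r}\qquad(a_j,c_{j,r}\in D(R)).
\]

Now let $S_0=Q/(I,x_1,\dots,x_n)$. The quotient map $S\to S_0$ sends $h$ to $0$, so $g(h)$ maps to $0$ in $D(S_0)$. In this ring $x_j^p=p!\,\gamma_p(x_j)=0$, while the $x_j^{1/p^r}$ with $r\geq0$ are part of a basis, by \ref{L:basis} with $d=1$. Hence all $c_{j,r}$ vanish, and $g=\theta(\sum e_j\otimes a_j)$ by \ref{P:versal}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

By \ref{P:MH} and \ref{P:hom} it remains to compare the two subsheaves for each $i\in\mathbf Z$. Keep the notation of \ref{P:versal}, and let $a=\sum e_j\otimes a_j$ and $b=\sum e_j\otimes b_j$ be elements of $\mc E_R\otimes_\Phi D(R)$. By \ref{P:versal} and \ref{L:square}, the pair $(\theta(a),\theta(b))$ is a section of $\sHom(H,N^i/p)$ if and only if the following two conditions hold.
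\begin{enumerate}
\item The element $\sum b_jx_j^p$ lies in $\Conj_i(S)$.
\item The element $\sum a_jx_j^p$ lies in $\Fil^i(S)$, and its class in $\gr^i(S)$ is $C(\sum b_jx_j^p)$.
\end{enumerate}

Condition (1) holds if and only if all $b_j$ lie in $\Conj_i(R)$. Indeed, $b_j$ is the coefficient of $f_j$, so necessity is \ref{L:basis} (ii). Sufficiency holds because $\Conj_i(S)$ is a $Q$-module.

Assume (1), and choose $c_l\in\Fil^i(R)$ with $[c_l]=C(b_l)$. By \eqref{E:C} we have $C(\sum b_lx_l^p)=[\sum c_lx_l]$. By \eqref{E:value}, condition (2) therefore says that
\[
\sum_ja_jf_j+\sum_l\Bigl(\sum_j\rho_{jl}a_j-c_l\Bigr)x_l\in\Fil^{i+1}(S).
\]
By \ref{L:basis} (i), this holds if and only if all $a_j$ lie in $\Fil^i(R)$ and
\[
\sum_j\rho_{jl}[a_j]=C(b_l)\quad\text{in }\gr^i(R),\qquad l=1,\dots,n.
\]
Since $e_j^{[p]}=\sum_l\rho_{jl}e_l$, these equations say that $\sum_je_j^{[p]}\otimes[a_j]=\sum_le_l\otimes C(b_l)$. So (1) and (2) together are equivalent to $(a,b)\in M^i_\rho(R)$, as defined in \ref{P:explicit}. Thus $\theta$ defines an isomorphism $\mc M^\syn_{(\mc E,\rho)}\simeq\mc M(G^*)$, functorial in $G$. \qed

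\end{document}
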